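\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indic}{\mathbf{1}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of the two-valued Bernstein theorem]
{A short proof of the Bernstein theorem for two-valued minimal graphs in $\bR^4$}
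\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hiesmayr's theorem that an entire two-valued
$C^{1,\alpha}$ minimal graph in $\bR^4$ consists of two hyperplanes.
It uses no regularity theory for varifolds and no bound on the size of the
branch set. The weak second fundamental form of a blowdown cone vanishes for a
linear-algebraic reason, so the cone is a sum of oriented hyperplanes.
An area inequality and a parity argument show that there are at most two of them.
The method also recovers the theorem for graphs of linear growth in all
dimensions, without a gradient estimate.
\end{abstract}

\maketitle

\section*{Introduction}

An entire solution of the minimal surface equation on $\bR^n$ is affine if
$n \leq 7$. This is due to Bernstein~\cite{Ber} for $n = 2$, to De
Giorgi~\cite{DG} for $n = 3$, and to Almgren~\cite{Alm} and Simons~\cite{Sims}
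in the remaining cases. It fails for $n \geq 8$~\cite{BDG}.
The proofs for $n \geq 3$ follow a scheme of Fleming~\cite{Fle}: shrink the graph
to a cone, show that the cone is flat, and return to the graph through the
monotonicity formula.

The same question makes sense for functions with values in the space
$\calA_2(\bR)$ of unordered pairs of real numbers. The graph of such a function
is called minimal if it is stationary for area, counted with multiplicity.
Its sheets may cross and branch, and it need not minimise area.
Nevertheless Hiesmayr~\cite{Hie} proved the following theorem, after work of
Rosales~\cite{Ros} on surfaces in $\bR^3$. As in~\cite{Hie}, we call a two-valued
function \emph{linear} if it is a pair of affine functions, possibly equal.

\begin{mainthm}[Hiesmayr]\label{thm_main}
Let $\alpha \in (0,1)$. If $u \in C^{1,\alpha}(\bR^3;\calA_2(\bR))$ has a minimal
graph, then $u$ is linear: the graph is a union of two hyperplanes of $\bR^4$.
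\end{mainthm}

The H\"older condition is local, and nothing is assumed at infinity.
Under a growth condition, he obtained the same conclusion in every dimension.

\begin{mainthm}[Hiesmayr]\label{thm_growth}
Let $\alpha \in (0,1)$ and $n \geq 2$. If $u \in C^{1,\alpha}(\bR^n;\calA_2(\bR))$
has a minimal graph and $\abs{u_1(x)} + \abs{u_2(x)} \leq C(1 + \abs{x})$ for some
$C$ and all $x$, then $u$ is linear.
\end{mainthm}

The purpose of this paper is to give an elementary proof of
Theorem~\ref{thm_main}. Theorem~\ref{thm_growth} is a by-product.

The proof in~\cite{Hie} first establishes the regularity of blowdown cones.
It develops an interior gradient estimate and classifies the limit cones with an
$(n-1)$-dimensional spine. It also draws on the rectifiability of the branch
set~\cite{KW}, a multiplicity two sheeting theorem of Wickramasekera, and results
of Becker-Kahn~\cite{BK} and Naber--Valtorta~\cite{NV}.
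We know of no other proof in the literature, though the surrounding theory has
advanced. Bellettini~\cite{Bel} and Wang--Zhang~\cite{WZ} prove sheeting theorems
for stable immersions whose singular set has zero $2$-capacity, and
Luchese~\cite{Luc} and Stanbury~\cite{Sta} prove Bernstein theorems for
$Q$-valued graphs of small slope. Wang--Zhang also construct a non-flat stable
branched cone in $\bR^4$, so stability and area growth alone do not force flatness.

We keep Fleming's scheme, but never examine the singularities of the cone.
We take the blowdown as a measure on pairs $(X,\nu)$ of a point and a unit normal.
It carries a weak second fundamental form $A$, a symmetric trace-free matrix with
$A\nu = 0$. The monotonicity formula gives $AX = 0$. The Jacobi equation for
$\theta = \ip{\nu}{e_{n+1}}$ then gives $A = 0$ where $\theta > 0$, while
$Ae_{n+1} = 0$ where $\theta = 0$. A symmetric trace-free $4 \times 4$ matrix which
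annihilates three independent vectors is zero. Hence for $n = 3$ the blowdown is a
sum of some number $m$ of oriented hyperplanes.

To bound $m$, let $F \in \{0,1,2\}$ count the sheets above a point. We estimate the
area in the unit ball by the integral over the unit sphere of $F$, and also by that
of $2-F$. In the limit, $F(X) + F(-X)$ is a constant with the same parity as $m$.
This excludes $m = 3$ and $m \geq 5$. Four hyperplanes would have to share a line,
and a comparison with a long cylinder excludes this too.

Several ingredients are borrowed. The counting function, the strict comparison
with a cylinder, and the obstruction to independent normals appear in~\cite{Hie}
for vertical cones. The weak second fundamental form is
Hutchinson's~\cite{Hut}, see also Mantegazza~\cite{Man}, and the identity
$Ae_{n+1} = 0$ is a version of De Giorgi's splitting~\cite{DG}.
The integrality of the limit is an instance of the compactness theorems of
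Allard~\cite{All} and Hutchinson~\cite{Hut}. We prove it directly, by a $BV$
estimate for slices of the kind used by Ambrosio--Kirchheim~\cite{AK}.
Finally, we integrate by parts across the branch set using $W^{2,2}$ estimates
and truncations that go back to Simon--Wickramasekera~\cite{SW}; null Lagrangians
are used in a related setting in~\cite{Sta}. We include a proof of the $W^{2,2}$
estimate. Thus, apart from standard measure theory and the basic properties of
Sobolev and $BV$ functions, we assume only the monotonicity formula and interior
Schauder theory for single-valued equations.

\subsection*{Overview}
Section~\ref{sec_graphs} fixes notation and derives the Jacobi equation.
Section~\ref{sec_area} contains the area inequality.
In Section~\ref{sec_blowdown} we study blowdown cones and prove
Theorem~\ref{thm_growth}, and in Section~\ref{sec_four} we prove
Theorem~\ref{thm_main}. The $W^{2,2}$ estimate is proved in Appendix~\ref{app}.

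\section{Two-valued minimal graphs}\label{sec_graphs}

\subsection{Notation and the first variation}

Let $n \geq 2$, $\alpha \in (0,1)$ and
$u = \{u_1,u_2\} \in C^{1,\alpha}(\bR^n;\calA_2(\bR))$. That is, at each $x$ the
function $u$ agrees to first order with a pair of affine functions with values
$u_i(x)$ and gradients $Du_i(x)$, and the unordered pair $\{Du_1,Du_2\}$ is locally
$\alpha$-H\"older continuous. We call the labels $i = 1,2$ \emph{sheets}; they may
be assigned arbitrarily at each point. The ordered values $u_- \leq u_+$ are
locally Lipschitz, and give such a labelling wherever they are differentiable.

We write $X = (x,z) \in \bR^n \times \bR$ and $e = e_{n+1}$. Open balls in
$\bR^{n+1}$ and $\bR^n$ are denoted $B_r$ and $D_r$.
Let $T(p) = p/\sqrt{1+\abs{p}^2}$. On each sheet, with its label suppressed, set
\[
X = (x,u), \qquad \nu = \frac{(-Du,1)}{\sqrt{1+\abs{Du}^2}}, \qquad
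\theta = \ip{\nu}{e} > 0, \qquad a^\top = a - \ip{a}{\nu}\nu .
\]
Integrals over the graph $G$ are defined by
$\int_G f = \int_{\bR^n} \sum_i \theta^{-1} f \dd x$, where $\sum_i$ sums over the
two sheets, and $\norm{G}$ is the resulting measure on $\bR^{n+1}$.
We assume throughout that $G$ is minimal: $\int_G \div_G \xi = 0$ for all
$\xi \in C_c^1(\bR^{n+1};\bR^{n+1})$. The choice $\xi = \psi e$ gives
\begin{equation}\label{eq_vertical}
\int_G \partial_z \psi = \int_{\bR^n} \sum_i \ip{\nu}{D\psi(X)} \dd x .
\end{equation}
As $u$ is locally bounded, this holds for every $\psi \in C^1(\bR^{n+1})$ which
vanishes for large $\abs{x}$. In particular
\begin{equation}\label{eq_sum}
\div \big( T(Du_1) + T(Du_2) \big) = 0 \quad \text{weakly in } \bR^n .
\end{equation}

Let $\calK = \{ u_1 = u_2, \ Du_1 = Du_2 \}$ and $\Omega = \bR^n \setminus \calK$.
On each disc in the open set $\Omega$, the sheets can be labelled so that $u_1,u_2$
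are smooth solutions of $\div T(Du_i) = 0$; see~\cite[\S 1]{SW}.
Indeed the two $1$-jets are distinct there, which gives a $C^{1,\alpha}$ labelling.
By~\eqref{eq_vertical} the equation holds away from the $C^1$ hypersurface
$\{u_1 = u_2\}$. It persists across this hypersurface because $T(Du_i)$ is
continuous, and elliptic regularity applies.

\subsection{Integration by parts across the branch set}

The following lemma is a weak form of estimates in~\cite{SW}. It is proved in
Appendix~\ref{app}.

\begin{lem}\label{lem_w22}
The average $w = (u_1+u_2)/2$ lies in $W^{2,2}_{\mathrm{loc}}(\bR^n)$, and
$\abs{D^2u_1 - D^2u_2} \in L^2(\Omega \cap D_R)$ for all $R > 0$.
\end{lem}

On $\calK$ we define $D^2u_1 = D^2u_2 = D^2w$. By a \emph{first-order function} we
mean an expression $f(x,u,Du)$ with $f$ smooth. Its total derivatives $\partial_k f$,
for $1 \leq k \leq n$, are defined almost everywhere on each sheet by the chain rule.

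\begin{lem}\label{lem_parts}
If $f,g$ are first-order functions and $g$ vanishes for large $\abs{x}$, then
\[
\int_{\bR^n} \sum_i \partial_k g \dd x = 0, \qquad
\int_{\bR^n} \sum_i (\partial_k f \, \partial_l g - \partial_l f \, \partial_k g) \dd x = 0 .
\]
\end{lem}

\begin{proof}
Write the two jets $(u_i,Du_i)$ as $J \pm s$, where $J = (w,Dw)$. The continuous
function $\abs{s}$ vanishes exactly on $\calK$. For $\delta > 0$, replace the jets by
$J \pm (1 - \delta/\abs{s})_+ s$. Both of these equal $J$ near $\calK$, so near
every point of $\bR^n$ they can be labelled as two continuous $W^{1,2}$ maps.
After $g$ is split by a partition of unity in $x$, the identities for the modified
jets reduce to the usual ones for single-valued $W^{1,2}$ functions.
As $\delta \to 0$ the modified jets converge uniformly. Their derivatives converge
almost everywhere to $(Du_i,D^2u_i)$, and are dominated by
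$\abs{DJ} + \indic_\Omega \abs{Ds} \in L^2_{\mathrm{loc}}$.
\end{proof}

The first identity, with $g = \zeta(x) T^k(Du)$, and~\eqref{eq_sum} show that
$\sum_i \div T(Du_i) = 0$ almost everywhere. The two summands vanish on $\Omega$ and
agree on $\calK$, so each of them vanishes almost everywhere.

\subsection{The Jacobi equation}

In this subsection repeated indices $k,l$ are summed from $1$ to $n$.
The vectors $\tau_k = e_k - \theta^{-1}\nu^k e$ form the coordinate basis of
$\nu^\perp$. Define the tangential gradient $\nabla f \in \nu^\perp$ and the second
fundamental form $A$, an $(n+1) \times (n+1)$ matrix, by
\[
\ip{\nabla f}{\tau_k} = \partial_k f, \qquad A\tau_k = \partial_k \nu, \qquad A\nu = 0 .
\]
Pointwise identities which involve at most two derivatives of $u$ hold almost
everywhere just as for smooth graphs. In particular $A$ is symmetric, and
$\tr A = \partial_k \nu^k = -\div T(Du) = 0$. For a smooth function $\Phi(X,\nu)$ on
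$\bR^{n+1} \times S^n$ we have
\begin{equation}\label{eq_chain}
\nabla \Phi = (D_X \Phi)^\top + A D_\nu \Phi .
\end{equation}
For example $\nabla \theta = Ae$ and $\nabla \ip{X}{\nu} = AX$.

\begin{prop}\label{prop_jacobi}
If $\phi$ is a first-order function which vanishes for large $\abs{x}$, then
\begin{gather}
\int_G \nabla \phi = 0, \label{eq_div} \\
\int_G \theta \abs{A}^2 \phi = \int_G \ip{\nabla\theta}{\nabla \phi}, \label{eq_jacobi} \\
\int_G \abs{A}^2 \phi^2 \leq \int_G \abs{\nabla \phi}^2 . \label{eq_stability}
\end{gather}
\end{prop}

\begin{proof}
For a constant vector $a$, the field $\tau = a^\top$ satisfies
$\theta \, \partial_k(\theta^{-1}\tau^k) = \div_G \tau = -\ip{a}{\nu} \tr A = 0$.
Hence $\theta^{-1}\ip{\nabla \phi}{a} = \partial_k(\theta^{-1}\phi\,\tau^k)$, and
Lemma~\ref{lem_parts} gives~\eqref{eq_div}.

Next, $(\partial_l \nu^k)$ is the matrix of $A$ in the basis $(\tau_k)$, and
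$\nu^l \partial_l \nu = A(\nu - \theta^{-1}e) = -\theta^{-1}\nabla\theta$. Therefore
\[
\partial_l \nu^k \, \partial_k(\phi \nu^l)
= \abs{A}^2 \phi - \theta^{-1}\ip{\nabla\theta}{\nabla\phi} .
\]
Sum over the sheets and integrate in $x$. By Lemma~\ref{lem_parts} the left-hand side
may be replaced by $\partial_k \nu^k \, \partial_l(\phi\nu^l) = 0$, which
proves~\eqref{eq_jacobi}. Finally, use $\phi^2/\theta$ in~\eqref{eq_jacobi} and note
that $\ip{\nabla\theta}{\nabla(\phi^2/\theta)} \leq \abs{\nabla\phi}^2$.
\end{proof}

\section{Area estimates and the density at infinity}\label{sec_area}

\subsection{An area bound weighted by the number of sheets}

Let $F(x,z) \in \{0,1,2\}$ be the number of sheets with $u_i(x) > z$.

\begin{lem}\label{lem_area}
For all $\eta \in C_c^1(\bR^{n+1})$,
\begin{gather}
\int_G \eta \, \nu = \int_{\bR^{n+1}} F D\eta, \label{eq_DF} \\
\int_G \eta \leq \min \Big\{ \int_{\bR^{n+1}} F \abs{D\eta}, \
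\int_{\bR^{n+1}} (2-F) \abs{D\eta} \Big\} . \label{eq_area}
\end{gather}
Consequently every bounded convex open set $U \subset \bR^{n+1}$ satisfies
\begin{equation}\label{eq_perimeter}
\norm{G}(U) \leq \calH^n(\partial U) .
\end{equation}
\end{lem}

\begin{proof}
The divergence theorem on the subgraphs of $u_\pm$ gives~\eqref{eq_DF}.
In~\eqref{eq_vertical} take $\psi(x,z) = \int_{-\infty}^z \eta(x,t) \dd t$. This yields
\[
\int_G \eta = \int_{\bR^n} \sum_i \int_{-\infty}^{u_i(x)} \ip{\nu_i(x)}{D\eta(x,t)} \dd t \dd x
\leq \int_{\bR^{n+1}} F \abs{D\eta} .
\]
The choice $\psi = -\int_z^\infty \eta(x,t) \dd t$ gives the other bound
in~\eqref{eq_area}. The average of the two is $\int_G \eta \leq \int \abs{D\eta}$.
Apply this to mollifications of $\indic_U$ and use Fatou's lemma to
obtain~\eqref{eq_perimeter}.
\end{proof}

\subsection{Rigidity at density two}

The monotonicity formula for stationary varifolds~\cite[\S 17]{Sim} states that for
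$0 < r < R$,
\begin{equation}\label{eq_mono}
\frac{\norm{G}(B_R)}{R^n} - \frac{\norm{G}(B_r)}{r^n}
= \int_{G \cap B_R \setminus B_r} \frac{\ip{X}{\nu}^2}{\abs{X}^{n+2}} .
\end{equation}
With $\omega_n = \calH^n(D_1)$, the density at infinity
$\Theta = \lim_{R \to \infty} \norm{G}(B_R)/(\omega_n R^n)$ therefore exists.
It is finite by~\eqref{eq_perimeter}, and is unchanged when $G$ is translated.

\begin{lem}\label{lem_rigid}
If $\Theta \leq 2$ then $u$ is linear.
\end{lem}

\begin{proof}
Suppose first that $u_1 = u_2$ somewhere, and translate so that $u(0) = \{0,0\}$.
As $t \to 0$ the functions $u(tx)/t$ converge locally in $C^1$ to the linear pair
$\{\ip{Du_1(0)}{x},\ip{Du_2(0)}{x}\}$. So $G$ has density two at the origin,
and~\eqref{eq_mono} forces $\ip{X}{\nu} = 0$, that is $u_\pm = \ip{x}{Du_\pm}$,
almost everywhere. Thus $u$ is homogeneous of degree one and equals that linear pair.

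Otherwise $u_- < u_+$ are two smooth entire solutions. By~\eqref{eq_mono} each has a
graph of density at least one at infinity, hence exactly one. The first case now
applies to $\{u_-,u_-\}$ and to $\{u_+,u_+\}$.
\end{proof}

\section{Blowdown cones and their curvature}\label{sec_blowdown}

\subsection{Construction of the blowdown}

Let $R_j \to \infty$ and $G_j = R_j^{-1} G$. These are two-valued minimal graphs,
with second fundamental forms $A_j$ and counting functions $F_j$. Define Radon
measures $V_j$ on $\bR^{n+1} \times S^n$ by $\int \Phi \dd V_j = \int_{G_j} \Phi(X,\nu)$.
By~\eqref{eq_perimeter} and~\eqref{eq_stability},
\begin{equation}\label{eq_bounds}
\sup_j \int_{G_j \cap B_r} (1 + \abs{A_j}^2) < \infty \quad \text{for all } r > 0 .
\end{equation}
By~\eqref{eq_DF} the $F_j$ are then locally bounded in $BV$. Pass to a subsequence
along which $V_j \to V$ weakly, $F_j \to F_\infty$ in $L^1_{\mathrm{loc}}$, and the
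matrix-valued measures $\Phi \mapsto \int_{G_j} \Phi A_j$ converge weakly.
By~\eqref{eq_bounds} and the Cauchy--Schwarz inequality, the last limit is bounded by
$C(r)\norm{\Phi}_{L^2(V)}$ when $\spt \Phi \subset B_r \times S^n$.
So it has a density in $L^2_{\mathrm{loc}}(V)$, which from now on we denote by $A$:
\[
\int_{G_j} \Phi A_j \to \int \Phi A \dd V \quad \text{for all }
\Phi \in C_c(\bR^{n+1} \times S^n) .
\]

Almost everywhere with respect to $V$, the matrix $A = A(X,\nu)$ is symmetric and
trace-free, $A\nu = 0$, and $\theta = \ip{\nu}{e} \geq 0$. If we define $\nabla\Phi$
by~\eqref{eq_chain}, then~\eqref{eq_div} passes to the limit:
\begin{equation}\label{eq_div_limit}
\int \nabla \Phi \dd V = 0 \quad \text{for all } \Phi \in C_c^\infty(\bR^{n+1} \times S^n) .
\end{equation}
Let $\norm{V}$ be the projection of $V$ to $\bR^{n+1}$. The function $F_\infty$ takes
values in $\{0,1,2\}$, and Lemma~\ref{lem_area} remains true with $V,F_\infty$ in
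place of $G,F$. Finally $\norm{G_j}(B_r) \to \Theta \omega_n r^n$ for every $r > 0$.
Together with~\eqref{eq_mono} for $G_j$, this gives
\begin{equation}\label{eq_cone}
\norm{V}(B_r) = \Theta \omega_n r^n, \qquad \ip{X}{\nu} = 0 \quad V\text{-a.e.}
\end{equation}

\subsection{Vanishing of the curvature}

\begin{lem}\label{lem_kernel}
We have $AX = 0$, $\theta A = 0$ and $Ae = 0$ almost everywhere with respect to $V$.
\end{lem}

\begin{proof}
First, for any smooth $f(X,\nu)$ we have $\nabla f = 0$ $V$-a.e.\ on $\{f = 0\}$.
To see this, use $\Phi = \eps \arctan(f/\eps) \Psi$ in~\eqref{eq_div_limit}, where
$\Psi \in C_c^\infty(\bR^{n+1} \times S^n)$ is arbitrary. As $\eps \to 0$, dominated
convergence gives $\int_{\{f = 0\}} \Psi \nabla f \dd V = 0$.
With $f = \ip{X}{\nu}$ and~\eqref{eq_cone} we obtain $AX = 0$.
With $f = \theta$ we obtain $Ae = 0$ on $\{\theta = 0\}$.

It remains to prove $\theta A = 0$. Let $\eta \in C_c^\infty(\bR^{n+1})$ be radial
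and non-negative. Since $D\eta$ is a multiple of $X$, equation~\eqref{eq_jacobi} gives
\[
\int_{G_j} \theta \abs{A_j}^2 \eta = \int_{G_j} \ip{A_j e}{D\eta}
\to \int \ip{e}{A D\eta} \dd V = 0 .
\]
By Cauchy--Schwarz, $\int_{G_j \cap B_r} \theta \abs{A_j} \to 0$ for every $r$, and
hence $\theta A = 0$.
\end{proof}

\begin{cor}\label{cor_flat}
If $n = 3$ then $A = 0$ almost everywhere with respect to $V$.
\end{cor}

\begin{proof}
Only the set $\{\theta = 0\}$ is in question. By~\eqref{eq_perimeter}, every ball of
radius $r$ has $\norm{V}$-measure at most $Cr^3$, so the line $\bR e$ is
$\norm{V}$-null. At almost every point of $\{\theta = 0\}$, therefore, $X$ and $e$
are independent and $\nu$ is orthogonal to both. The symmetric $4 \times 4$ matrix
$A$ annihilates all three vectors, so three of its eigenvalues vanish.
Since $\tr A = 0$, so does the fourth.
\end{proof}

\subsection{Flat blowdowns are sums of hyperplanes}

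\begin{prop}\label{prop_planes}
Suppose that $A = 0$ almost everywhere with respect to $V$. Then $\Theta$ is an
integer $m$, and there are unit vectors $N_1,\dots,N_m$, not necessarily distinct,
and an integer $c$ such that
\begin{equation}\label{eq_planes}
\norm{V} = \sum_{k=1}^m \calH^n|_{N_k^\perp}, \qquad
F_\infty(X) = c + \#\{ k \mid \ip{X}{N_k} < 0 \} \quad \text{a.e.}
\end{equation}
\end{prop}

\begin{proof}
Disintegrate $V$ with respect to $\nu$ into Radon measures $V_\nu$ on $\bR^{n+1}$;
this is possible because $\exp(-\abs{X}) V$ is finite. For almost every $\nu$ the
measure $V_\nu$ is carried by $\nu^\perp$, by~\eqref{eq_cone}. Its distributional
derivatives along $\nu^\perp$ vanish, by~\eqref{eq_div_limit} with
$\Phi = \eta(X) f(\nu)$. So it is a multiple of $\calH^n|_{\nu^\perp}$, and
\begin{equation}\label{eq_mu}
\int \Phi \dd V = \int_{S^n} \int_{\nu^\perp} \Phi(X,\nu) \dd\calH^n(X) \dd\mu(\nu)
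\end{equation}
for a measure $\mu$ on $S^n$ of total mass $\Theta$.

Fix $b \in S^n$ and a cap $\Gamma = \{ \nu \in S^n \mid \ip{\nu}{b} > t \}$ with
$1/2 < t < 1$ and $\mu(\partial\Gamma) = 0$. We claim that $\mu(\Gamma)$ is an integer.
Let $P$ be the orthogonal projection onto $b^\perp$ and let $E = B_2 \times \Gamma$.
Note that $V(\partial E) = 0$. For a bounded Borel function $\Phi$ vanishing outside
$E$ and for $y \in b^\perp$, let $M_j\Phi(y)$ be the sum of $\Phi(X,\nu)$ over the
points of $G_j \cap P^{-1}(y)$, counting both sheets. By the area formula,
\begin{equation}\label{eq_slice}
\int_{b^\perp} \zeta \, M_j\Phi \dd y = \int (\zeta \circ P) \, \Phi \, \ip{\nu}{b} \dd V_j
\end{equation}
for bounded Borel $\zeta$. In particular $\norm{M_j\Phi}_{L^1} \leq \int \abs{\Phi} \dd V_j$.

Let $\Phi \in C_c^\infty(E)$ and $\zeta \in C_c^\infty(b^\perp)$. For a unit vector
$a \in b^\perp$, the field $\tau = \ip{\nu}{b} a - \ip{\nu}{a} b$ is tangent to $G_j$
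and has $P\tau = \ip{\nu}{b} a$. Apply~\eqref{eq_slice}, and then~\eqref{eq_div} to
the components of $(\zeta \circ P) \Phi \tau$. This gives
\[
\Big\lvert \int_{b^\perp} \partial_a \zeta \, M_j\Phi \dd y \Big\rvert
= \Big\lvert \int_{G_j} \ip{\nabla(\zeta \circ P)}{\Phi\tau} \Big\rvert
\leq C(\Phi) \sup \abs{\zeta} \int_{G_j \cap B_2} (1 + \abs{A_j}) .
\]
By~\eqref{eq_bounds} the functions $M_j\Phi$ are bounded in $BV$. They are supported
in a fixed ball, so they form a precompact sequence in $L^1$.
Since $V(\partial E) = 0$, a suitable choice of $\Phi$ makes
\[
\limsup_j \norm{M_j\indic_E - M_j\Phi}_{L^1} \leq \int \abs{\indic_E - \Phi} \dd V
\]
as small as we like. Hence the integer-valued functions $M_j\indic_E$ are also
precompact in $L^1$. For $\nu \in \Gamma$ the plane $\nu^\perp$ is a graph over
$b^\perp$, and its part over $\{\abs{y} < 1\}$ lies in $B_2$.
So~\eqref{eq_mu} and~\eqref{eq_slice} show that $M_j\indic_E$ converges to the
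constant $\mu(\Gamma)$ on $\{\abs{y} < 1\}$, in the sense of distributions.
This proves the claim.

Letting $t \to 1$, we see that every $b \in \spt\mu$ is an atom of positive integer
mass. Thus $\mu = \delta_{N_1} + \dots + \delta_{N_m}$ with $m = \Theta$.
By~\eqref{eq_DF} and~\eqref{eq_mu}, the integer-valued functions $F_\infty$ and
$\#\{ k \mid \ip{X}{N_k} < 0 \}$ have the same distributional gradient, so they differ
by an integer.
\end{proof}

\subsection{Graphs of linear growth}

\begin{proof}[Proof of Theorem~\ref{thm_growth}]
The growth bound gives $\spt\norm{V} \subset \{ \abs{z} \leq C\abs{x} \}$.
We may therefore use $\Phi = z \, \zeta(x) \exp(-\theta/\eps)$
in~\eqref{eq_div_limit}, for $\zeta \in C_c^\infty(\bR^n)$. Take the $e$-component,
use $Ae = 0$, and let $\eps \to 0$. The result is
$\int_{\{\theta = 0\}} \zeta(x) \dd V = 0$. Thus $\theta > 0$ almost everywhere, and
$A = 0$ by Lemma~\ref{lem_kernel}. In Proposition~\ref{prop_planes} we then have
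$\ip{N_k}{e} > 0$ for all $k$, so $F_\infty = c$ near $e$ and $F_\infty = c + m$ near
$-e$. Hence $\Theta = m \leq 2$, and Lemma~\ref{lem_rigid} applies.
\end{proof}

\section{The Bernstein theorem in dimension four}\label{sec_four}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $n = 3$. By Corollary~\ref{cor_flat} and Proposition~\ref{prop_planes} the
blowdown has the form~\eqref{eq_planes}. By Lemma~\ref{lem_rigid} it suffices to show
that $m \leq 2$.

For almost every $X$ we have $F_\infty(X) + F_\infty(-X) = 2c + m$. Call this integer
$\sigma$. If $\eta$ is radial, the two integrals on the right of~\eqref{eq_area} are
$\frac{\sigma}{2} \int \abs{D\eta}$ and $\frac{4-\sigma}{2} \int \abs{D\eta}$.
Let $\eta$ approximate $\indic_{B_1}$. Since $\norm{V}(B_1) = 4\pi m/3$ and
$\calH^3(S^3) = 2\pi^2$, we obtain
\[
m \leq \frac{3\pi}{4} \min\{ \sigma, 4 - \sigma \} .
\]
Thus $m \leq 3\pi/2 < 5$. If $m$ is odd then so is $\sigma$, and $m \leq 3\pi/4 < 3$.

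Only $m = 4$ remains to be excluded. If $N_1,\dots,N_4$ were linearly independent,
then $F_\infty$ would equal $c$ on one open set and $c + 4$ on another, whereas
$0 \leq F_\infty \leq 2$. So the four hyperplanes share a line. In suitable
orthonormal coordinates they are $\Pi_k \times \bR$, with planes $\Pi_k \subset \bR^3$
through the origin. Slice a small cap, disjoint from all the $\Pi_k$, off the open
unit ball of $\bR^3$. The remaining convex open set $U$ has
$\calH^2(\partial U) < 4\pi$, and meets each $\Pi_k$ in a disc of area $\pi$.
But~\eqref{eq_perimeter} gives
\[
4\pi L = \norm{V}\big(U \times (0,L)\big) \leq L \, \calH^2(\partial U) + 2\calH^3(U),
\]
which is false for large $L$.
\end{proof}

\appendix

\section{Second derivatives near the branch set}\label{app}

Here we prove Lemma~\ref{lem_w22}, using only~\eqref{eq_sum} and the smoothness of the
sheets in $\Omega$. Write $p_i = Du_i$, $q = p_1 - p_2$ and $\rho = \abs{q}$.
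The vector $q$ is defined up to sign, and vanishes on $\calK$.

\subsection{The difference of the sheets}

We must show that $\indic_\Omega \abs{Dq}$ is square integrable near each
$x_0 \in \calK$. Let $p_0$ be the common gradient at $x_0$. Put
$d = \dist(\cdot,\calK)$, $a_i = DT(p_i)$ and $H^2 = \abs{Dp_1}^2 + \abs{Dp_2}^2$.
Below, $\lambda, C > 0$ depend only on $n$, $\alpha$ and the $C^{1,\alpha}$ norm of $u$
on $D_2(x_0)$. In $\Omega \cap D_1(x_0)$ the symmetric matrices $a_i$ satisfy
$\lambda \leq a_i \leq 1$, and
\[
\div(a_i Dp_i^l) = 0, \qquad \abs{a_1 - a_2} \leq C\rho, \qquad
\rho \leq Cd^\alpha, \qquad H \leq C/d .
\]
The first relation, for $1 \leq l \leq n$, is the differentiated minimal surface
equation. The last is the interior Schauder estimate for it on the disc
$D_{d(x)}(x)$; see~\cite[Ch.~8]{GT}.

Given $\eps > 0$, choose $r < 1$ so that $\abs{p_i - p_0} \leq \eps$ on $D_r(x_0)$.
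Fix a non-negative $\zeta \in C_c^\infty(D_r(x_0))$ which equals one near $x_0$.
For $\delta > 0$ let
\[
\chi = \min\{1,\rho/\delta\}^{1/\alpha}, \qquad \psi = \zeta\chi\rho .
\]
Then $\chi \leq C\delta^{-1/\alpha} d$ and $\rho \abs{D\chi} \leq C\chi\abs{Dq}$.
Consider the vector fields
\[
Y = \zeta^2 \chi^2 \sum_l q^l (a_1 Dp_1^l - a_2 Dp_2^l), \qquad
Z = \psi^2 \sum_{i,l} (p_i^l - p_0^l) \, a_i Dp_i^l .
\]
They do not depend on the labelling, and are locally Lipschitz in $\Omega$.
For fixed $\delta$ the product $\chi H$ is bounded on $\Omega \cap D_r(x_0)$, so both
fields are $O(d)$ and have bounded divergence. It follows that
$\int_\Omega \div Y = \int_\Omega \div Z = 0$. Indeed, the cutoff
$\min\{1,(d/t-1)_+\}$ produces an error bounded by a multiple of the volume of
$D_r(x_0) \cap \{0 < d < 2t\}$, and this tends to zero with $t$.

To estimate $\div Y$, write $a_1 Dp_1^l - a_2 Dp_2^l = a_1 Dq^l + O(\rho H)$.
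We have $\abs{D(\chi^2 q)} \leq C\chi^2\abs{Dq}$. Since $\chi$ is a non-decreasing
function of $\rho$, we also have
\[
\sum_l \ip{D(\chi^2 q^l)}{a_1 Dq^l}
\geq \lambda \chi^2 \abs{Dq}^2 + \rho \ip{D\chi^2}{a_1 D\rho}
\geq \lambda \chi^2 \abs{Dq}^2 .
\]
Young's inequality now gives the first line below. The second follows in the same way
by expanding $\div Z$:
\begin{align*}
\div Y &\geq \tfrac{\lambda}{2} \zeta^2 \chi^2 \abs{Dq}^2 - C\psi^2 H^2 - C\abs{D\zeta}^2, \\
\div Z &\geq \tfrac{\lambda}{2} \psi^2 H^2 - C\eps^2 \abs{D\psi}^2 .
\end{align*}
Integrate both, and use $\abs{D\psi} \leq C(\zeta\chi\abs{Dq} + \abs{D\zeta})$.
For $\eps \leq 1$ we obtain
\[
\int_\Omega \zeta^2 \chi^2 \abs{Dq}^2
\leq C\eps^2 \int_\Omega \zeta^2 \chi^2 \abs{Dq}^2 + C \int_{\bR^n} \abs{D\zeta}^2 .
\]
These integrals are finite, and $C$ is independent of $\eps$ and $\delta$.
Choose $\eps$ with $C\eps^2 \leq 1/2$, absorb the first term on the right, and let
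$\delta \to 0$. Since $Dq = 0$ almost everywhere on $\Omega \cap \{\rho = 0\}$, we
conclude that $\int_\Omega \zeta^2 \abs{Dq}^2 < \infty$.

\subsection{The average of the sheets}

For $h \in \bR^n$ with $\abs{h} \leq 1$, set
$\beta_h(x) = \min_\pm \abs{q(x+h) \pm q(x)}$. Then
\[
\beta_h(x) \leq \abs{h} \int_0^1 (\indic_\Omega \abs{Dq})(x + th) \dd t .
\]
If the segment from $x$ to $x+h$ avoids $\calK$, this follows by integrating along a
smooth branch of $q$. Otherwise, integrate from each endpoint to the nearest point of
$\calK$ on the segment. Thus $\beta_h = O(\abs{h})$ in $L^2_{\mathrm{loc}}$.

Equation~\eqref{eq_sum} reads $\div S(Dw,q) = 0$, where $S(p,q) = T(p + q/2) + T(p - q/2)$.
The smooth map $S$ is even in $q$, and uniformly monotone in $p$ on bounded sets.
Let $w_h = w(\cdot + h) - w$ and $\zeta \in C_c^\infty(\bR^n)$. Subtract the equation
from its translate by $h$, and test with $\zeta^2 w_h$. With constants that now depend
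on $u$ and $\zeta$, this gives
\[
\int \zeta^2 \abs{Dw_h}^2 \leq C \int \big( \zeta^2 \beta_h^2 + \abs{D\zeta}^2 w_h^2 \big)
\leq C\abs{h}^2 .
\]
Hence $w \in W^{2,2}_{\mathrm{loc}}(\bR^n)$, and Lemma~\ref{lem_w22} is proved. \qed

\begin{thebibliography}{BDG69}

\bibitem[AK00]{AK}
L.~Ambrosio and B.~Kirchheim, \emph{Currents in metric spaces},
Acta Math. \textbf{185} (2000), 1--80.

\bibitem[All72]{All}
W.~K. Allard, \emph{On the first variation of a varifold},
Ann. of Math. (2) \textbf{95} (1972), 417--491.

\bibitem[Alm66]{Alm}
F.~J. Almgren, Jr., \emph{Some interior regularity theorems for minimal surfaces and an
extension of Bernstein's theorem}, Ann. of Math. (2) \textbf{84} (1966), 277--292.

\bibitem[BDG69]{BDG}
E.~Bombieri, E.~De Giorgi and E.~Giusti, \emph{Minimal cones and the Bernstein problem},
Invent. Math. \textbf{7} (1969), 243--268.

\bibitem[Bel23]{Bel}
C.~Bellettini, \emph{Extensions of Schoen--Simon--Yau and Schoen--Simon theorems via
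iteration \`a la De Giorgi}, arXiv:2310.01340.

\bibitem[Ber17]{Ber}
S.~Bernstein, \emph{Sur un th\'eor\`eme de g\'eom\'etrie et ses applications aux
\'equations aux d\'eriv\'ees partielles du type elliptique},
Comm. Soc. Math. Kharkov (2) \textbf{15} (1915--1917), 38--45.

\bibitem[BK14]{BK}
S.~T. Becker-Kahn, \emph{Transverse singularities of minimal two-valued graphs in
arbitrary codimension}, arXiv:1401.7660.

\bibitem[DG65]{DG}
E.~De Giorgi, \emph{Una estensione del teorema di Bernstein},
Ann. Scuola Norm. Sup. Pisa (3) \textbf{19} (1965), 79--85.

\bibitem[Fle62]{Fle}
W.~H. Fleming, \emph{On the oriented Plateau problem},
Rend. Circ. Mat. Palermo (2) \textbf{11} (1962), 69--90.

\bibitem[GT01]{GT}
D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second
order}, Classics in Mathematics, Springer, 2001.

\bibitem[Hie20]{Hie}
F.~Hiesmayr, \emph{A Bernstein theorem for two-valued minimal graphs in dimension four},
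arXiv:2011.13792.

\bibitem[Hut86]{Hut}
J.~E. Hutchinson, \emph{Second fundamental form for varifolds and the existence of
surfaces minimising curvature}, Indiana Univ. Math. J. \textbf{35} (1986), 45--71.

\bibitem[KW21]{KW}
B.~Krummel and N.~Wickramasekera, \emph{Fine properties of branch point singularities:
stationary two-valued graphs and stable minimal hypersurfaces near points of density $<3$},
arXiv:2111.12246.

\bibitem[Luc26]{Luc}
M.~Luchese, \emph{Perturbative Schauder estimates for $Q$-valued quasilinear elliptic
systems and a sharp dimension bound for branch sets of stationary graphs},
arXiv:2609.12950.

\bibitem[Man96]{Man}
C.~Mantegazza, \emph{Curvature varifolds with boundary},
J. Differential Geom. \textbf{43} (1996), 807--843.

\bibitem[NV20]{NV}
A.~Naber and D.~Valtorta, \emph{The singular structure and regularity of stationary
varifolds}, J. Eur. Math. Soc. \textbf{22} (2020), 3305--3382.

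\bibitem[Ros16]{Ros}
L.~Rosales, \emph{A H\"older estimate for entire solutions to the two-valued minimal
surface equation}, Proc. Amer. Math. Soc. \textbf{144} (2016), 1209--1221.

\bibitem[Sim68]{Sims}
J.~Simons, \emph{Minimal varieties in Riemannian manifolds},
Ann. of Math. (2) \textbf{88} (1968), 62--105.

\bibitem[Sim83]{Sim}
L.~Simon, \emph{Lectures on geometric measure theory},
Proc. Centre Math. Anal. Austral. Nat. Univ., vol.~3, Canberra, 1983.

\bibitem[Sta26]{Sta}
S.~Stanbury, \emph{Regularity of $Q$-valued $C^1$ harmonic functions with applications
to stable minimal hypersurfaces}, arXiv:2611.14409.

\bibitem[SW16]{SW}
L.~Simon and N.~Wickramasekera, \emph{A frequency function and singular set bounds for
branched minimal immersions}, Comm. Pure Appl. Math. \textbf{69} (2016), 1213--1258;
arXiv:1012.5028.

\bibitem[WZ26]{WZ}
G.~Wang and X.~Zhang, \emph{Regularity of branched stable minimal immersed hypersurfaces},
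arXiv:2607.29632.

\end{thebibliography}

\end{document}
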